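\documentclass{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\aS}{\widetilde{\mathfrak{S}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defn}[1]{\textbf{#1}}
\DeclareMathOperator{\Inv}{Inv}
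\DeclareMathOperator{\Rev}{Rev}

\title[Affine Higher Bruhat Orders and Consistent Sets]{Extremal Elements and Consistent Sets in the Affine Higher Bruhat Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E16; Secondary 05A05, 06A07, 20F55.}
\keywords{Affine symmetric group, higher Bruhat orders, admissible orders, consistent sets}

\begin{document}

\begin{abstract}
Billey, Chau, and Liu attached to each affine permutation $w\in\aS_n$ a higher Bruhat order $\B_w(n,k)$ and a poset of consistent sets $\C_w(n,k+1)$. They conjectured that the classical theorems of Manin--Schechtman and Ziegler hold for these posets, and proved this for $k\le 2$ and $k\ge n$. We prove part of the conjecture and disprove the rest. For all $n$, $k$, and $w$, both posets are ranked with unique minimal and maximal elements, and the maximal chains of $\C_w(n,k+1)$ correspond to the $(k+1)$-admissible orders. However, the two posets need not be isomorphic. Apart from four pairs $(n,k)$ with $n\le 8$, which we leave undecided, they are isomorphic for every $w\in\aS_n$ if and only if $k\le 2$ or $k\ge n-2$. We also show that Ziegler's theorem holds in all cases if one orders the decreasing subsequences of $w$ periodically, instead of ordering their translation classes.
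\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The higher Bruhat orders $\B(n,k)$ of Manin and Schechtman \cite{MS} form a tower of posets starting with the weak order on $\Sym_n$. Each is ranked with unique minimal and maximal elements, and its maximal chains, up to commutation, are the elements of the next one. Ziegler \cite{Zie} showed that these elements can also be described by a local condition, as consistent sets. Hothem \cite{Hot} built such a tower over every weak order interval in $\Sym_n$.

In response to a problem of Elias and Hothem, Billey, Chau, and Liu \cite{BCL} extended the construction to every $w$ in the affine symmetric group $\aS_n$. Let $\Inv_k(w)$ be the set of decreasing subsequences of $w$ of length $k$, up to translation by $n$. They define a set $\A_w(n,k)$ of admissible total orders on $\Inv_k(w)$, whose commutation classes form the poset $\B_w(n,k)$. Each class is determined by its reversal set, which lies in the poset $\C_w(n,k+1)$ of consistent subsets of $\Inv_{k+1}(w)$. Their main theorem is the case $w\in\Sym_n$ of the following statement.

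\begin{conjecture}[Billey--Chau--Liu \cite{BCL}]\label{conj}
For all positive integers $k,n$ and $w\in\aS_n$, the following hold.
\begin{enumerate}
\item The reversal map $\Rev:\B_w(n,k)\to\C_w(n,k+1)$ is a poset isomorphism.
\item These posets are ranked, with unique minimal and maximal elements corresponding to $\emptyset$ and $\Inv_{k+1}(w)$.
\item Their maximal chains are in natural bijection with $\A_w(n,k+1)$.
\end{enumerate}
\end{conjecture}

For general affine permutations, they proved the conjecture when $k\le2$ or $k\ge n$, and hence when $n\le3$. Our first theorem proves part (b) in full, together with part (c) for consistent sets.

\begin{theorem}\label{thm:ranked}
For all positive integers $k,n$ and $w\in\aS_n$, the following hold.
\begin{enumerate}
\item Both $\B_w(n,k)$ and $\C_w(n,k+1)$ are ranked posets, with unique minimal and maximal elements corresponding to $\emptyset$ and $\Inv_{k+1}(w)$.
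\item Recording the order in which elements are added is a bijection from the maximal chains of $\C_w(n,k+1)$ to $\A_w(n,k+1)$.
\item If $\Rev:\B_w(n,k)\to\C_w(n,k+1)$ is surjective, then it is an isomorphism. Otherwise, $\B_w(n,k)$ has fewer elements and fewer maximal chains than $\C_w(n,k+1)$.
\end{enumerate}
\end{theorem}

In particular, any two orders in $\A_w(n,k)$ are connected by commutations and packet flips. What remains of Conjecture~\ref{conj} is the surjectivity of $\Rev$. This is false in general, and we determine its range of validity up to four pairs $(n,k)$.

\begin{theorem}\label{thm:range}
Let $k,n$ be positive integers.
\begin{enumerate}
\item If $k\le2$ or $k\ge n-2$, then Conjecture~\ref{conj} holds for every $w\in\aS_n$. In particular, it holds whenever $n\le5$.
\item If $3\le k\le n-3$ and $(n,k)\notin\{(6,3),(7,3),(7,4),(8,4)\}$, then $\Rev$ fails to be surjective for some $w\in\aS_n$. For this $w$, parts (a) and (c) of Conjecture~\ref{conj} fail for $\B_w(n,k)$.
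\end{enumerate}
\end{theorem}

The new cases of part (a) are $k=n-1$ and $k=n-2$. Our simplest counterexample is
\[
w=(-2,-3,8,7,2,1,12,11)\in\aS_8,\qquad |\B_w(8,3)|=15,\qquad |\C_w(8,4)|=16.
\]
It has length $20$, whereas the computer verification in \cite{BCL} reached length $15$ for $n=8$. It belongs to a family showing that the definition of consistency cannot be repaired by forbidding patterns on a bounded number of inversions; see Proposition~\ref{prop:k3}.

The failure comes from identifying a subsequence with its translates. When $k=1$, no such identification is made in \cite{BCL}, and the admissible orders are periodic total orders on $\Z$. Treating every $k$ in this way gives a poset $\widehat{\B}_w(n,k)$, described in Definition~\ref{def:periodic}, for which Ziegler's theorem always holds.

\begin{theorem}\label{thm:periodic}
For all positive integers $k,n$ and $w\in\aS_n$, the consistent subsets of $\Inv_{k+1}(w)$ are exactly the reversal sets of periodic admissible orders, and $\Rev:\widehat{\B}_w(n,k)\to\C_w(n,k+1)$ is a poset isomorphism.
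\end{theorem}

\subsection*{Related Work}
The closest earlier work is \cite{BCL}, from which we take the permanent posets, reversal graphs, and suffix sets, along with the facts listed in Theorem~\ref{thm:BCL}. Earlier accounts appear in Chau's thesis \cite{Chau} and the extended abstract \cite{BCL0}, whose Conjecture~4.6 is also disproved by Theorem~\ref{thm:range}. For $w\in\Sym_n$, the existence of unique extremal elements is due to Hothem \cite{Hot}, and Zhu \cite{Zhu} gave an independent proof for $k=2$.

The proof of Theorem~\ref{thm:lift} splits the vertices of a graph into three parts according to one extreme value. This device is used for $\Sym_n$ in \cite[Sec.~3]{BCL}, and its geometric form is the cutting of a cubillage along a pie; see the survey of Danilov, Karzanov, and Koshevoy \cite{DKK}. Here the extreme value is chosen according to the parity of $k$, which lets the argument handle the congruence relations as well. For Theorem~\ref{thm:periodic} we use a theorem of Pruss \cite{Pru} on invariant linear extensions. None of our new arguments relies on a computer.

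\subsection*{Outline}
Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:lift} we show that reversal graphs are acyclic before translates are identified, and deduce Theorem~\ref{thm:periodic}. Section~\ref{sec:ranked} proves Theorem~\ref{thm:ranked}. The counterexamples are constructed in Section~\ref{sec:counter}, and the proof of Theorem~\ref{thm:range} is completed in Section~\ref{sec:corank}. Section~\ref{sec:open} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We restate the definitions of \cite[Sec.~4]{BCL} in terms of representatives. The group $\aS_n$ consists of the bijections $w:\Z\to\Z$ with $w(x+n)=w(x)+n$ and $w(1)+\dots+w(n)=\binom{n+1}{2}$, written in window notation as $(w(1),\dots,w(n))$. The case $n=1$ is trivial, so fix $n\ge2$ and $w\in\aS_n$. A \defn{translate} always means a translate by a multiple of $n$. All walks and cycles are directed.

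\subsection{Chains and Moves}

For integers $x<y$, write $x\prec y$ if $w^{-1}(x)>w^{-1}(y)$, and $x\lhd y$ otherwise. These are strict partial orders preserved by translation, any two distinct integers are comparable in exactly one of them, and $x\lhd x+n$. For a sign $\eta$, let $x\lhd_\eta y$ mean $x\lhd y$ if $\eta=1$, and $y\lhd x$ if $\eta=-1$.

A \defn{$k$-chain} is a tuple $X=(x_1,\dots,x_k)$ with $x_1\prec\dots\prec x_k$. Its entries have distinct residues modulo $n$. For $k\ge2$, the set $\Inv_k(w)$ of \defn{$k$-inversions} consists of the translation classes $[X]=[x_1,\dots,x_k]$ of $k$-chains. It is finite. We identify its subsets with translation invariant sets of $k$-chains.

Let $X_i$ denote $X$ with its $i$th entry deleted. The \defn{packet} of $X$ is $P(X)=\{X_1,\dots,X_k\}$, with \defn{antilex order} $(X_1,\dots,X_k)$ and \defn{lex order} $(X_k,\dots,X_1)$. We call $X_1$ the \defn{tail} of $X$.

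\begin{definition}\label{def:moves}
Let $X,X'$ be $k$-chains, let $1\le i\le k$, and put $\eta=(-1)^{k-i}$. We say $X\to X'$ is a \defn{move at position $i$} if it is either
\begin{itemize}
\item an \defn{exchange}, which replaces $x_i$ by some $x_i'$ with $x_i\lhd_\eta x_i'$, or
\item a \defn{shift}, which adds $\eta n$ to each of $x_i,\dots,x_k$.
\end{itemize}
A move is \defn{basic} if it is an exchange with $x_i\not\equiv x_i'\pmod n$ or a shift with $i\ge2$.
\end{definition}

Both kinds of move satisfy $x_i\lhd_\eta x_i'$. Put $\eps_k=(-1)^{k-1}$, so that the shift at position $1$ is $X\to X+\eps_kn$. For $k\ge2$, the \defn{permanent poset} $\cP_w(n,k)$ on $\Inv_k(w)$ is generated by the relations $[X]<[X']$ for basic moves $X\to X'$. The basic exchanges and basic shifts are the quasi-inversion relations and congruence relations of \cite{BCL}, respectively.

\begin{lemma}\label{lem:moves}
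Let $X\to X'$ be a move at position $i$ between $k$-chains, where $k\ge2$.
\begin{enumerate}
\item If it is an exchange with $x_i\equiv x_i'\pmod n$, then it is a composition of shifts. Hence $[X]\le[X']$ in $\cP_w(n,k)$ for every move.
\item If $i\ge2$, then $X_1\to X_1'$ is a move. If it is an exchange with $i=1$, then $X_1=X_1'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), write $x_i'=x_i+\eta mn$ with $m>0$. Apply $m$ shifts at position $i$ and then, if $i<k$, apply $m$ shifts at position $i+1$. The intermediate tuples are chains because $\{j:x\prec y+jn\}$ is an interval for all $x,y$. Part (b) holds because deleting the first entry preserves $k-i$.
\end{proof}

\subsection{Admissible Orders, Consistent Sets, and Reversal Graphs}

Let $k\ge2$. An \defn{admissible order} $\rho\in\A_w(n,k)$ is a linear extension of $\cP_w(n,k)$ that puts $P(Z)$ in lex or antilex order for every $Z\in\Inv_{k+1}(w)$. Its \defn{reversal set} $\Rev(\rho)$ consists of the $Z$ whose packets are in antilex order. A \defn{commutation} swaps two adjacent elements that are incomparable in $\cP_w(n,k)$ and share no packet. A \defn{packet flip} reverses a packet whose elements are consecutive. The poset $\B_w(n,k)$ consists of the commutation classes, ordered by flips from lex to antilex.

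A set $Q\subseteq\Inv_k(w)$ is \defn{consistent} if it is a lower order ideal of $\cP_w(n,k)$ and satisfies the \defn{MSZ condition}: for each $(k+1)$-chain $Z$, the indicator function of $Q$ is monotone along $(Z_1,\dots,Z_{k+1})$. Here and below, \emph{monotone} means weakly increasing or weakly decreasing. The consistent sets form the poset $\C_w(n,k)$ under single step inclusion. The \defn{suffix set} of $Q$ is
\[
S(Q)=\{Z\in\Inv_{k+1}(w):Z_1\in Q\}.
\]

For $R\subseteq\Inv_{k+1}(w)$, the \defn{reversal graph} $G_R$ has vertex set $\Inv_k(w)$. Its edges are the basic moves together with the \defn{packet edges}
\begin{equation}\label{eq:packet}
Z_i\to Z_{i+1}\quad\text{if }Z\in R,\qquad\qquad Z_{i+1}\to Z_i\quad\text{if }Z\notin R,
\end{equation}
for all $(k+1)$-chains $Z$ and $1\le i\le k$. If $G_R$ is acyclic, its transitive closure is the \defn{heap poset} $\le_R$.

\begin{theorem}[{\cite[Secs.~4.3--4.6]{BCL}}]\label{thm:BCL}
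Conjecture~\ref{conj} holds for $k\le2$. For all $k\ge2$, the following hold.
\begin{enumerate}
\item The map $\Rev$ is an order-preserving injection $\B_w(n,k)\to\C_w(n,k+1)$. Its image is $\{R:G_R\text{ is acyclic}\}$, and the class with reversal set $R$ is the set of linear extensions of $\le_R$. A flip from lex to antilex adds one element to the reversal set.
\item Taking successive prefixes is a bijection from $\A_w(n,k)$ to the set of those maximal chains of $\C_w(n,k)$ that run from $\emptyset$ to $\Inv_k(w)$.
\item If $Q\in\C_w(n,k)$, then $S(Q)$ is consistent. If moreover $G_{S(Q)}$ is acyclic, then $Q$ is a lower order ideal of $\le_{S(Q)}$, and every lower order ideal of $\le_{S(Q)}$ is consistent.
\end{enumerate}
\end{theorem}

\section{Lifted Reversal Graphs}\label{sec:lift}

For $k\ge1$ and $R\subseteq\Inv_{k+1}(w)$, the \defn{lifted reversal graph} $\hG_R$ has all $k$-chains as its vertices. Its edges are all moves, basic or not, and the packet edges \eqref{eq:packet}.

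\subsection{Acyclicity of $\hG_R$}

\begin{theorem}\label{thm:lift}
If $k\ge1$ and $R\in\C_w(n,k+1)$, then $\hG_R$ is acyclic.
\end{theorem}

\begin{proof}
Let $U\subset\Z$ be finite. Call a set $R$ of $(k+1)$-chains in $U$ \emph{consistent on $U$} if the MSZ condition holds for all $(k+2)$-chains in $U$, and $Z'\in R$ implies $Z\in R$ for every move $Z\to Z'$ between chains in $U$. We prove, by induction on $|U|$ and for all $k\ge1$ at once, that the moves and packet edges between $k$-chains in $U$ then form an acyclic graph. This suffices by Lemma~\ref{lem:moves}(a), since a cycle involves finitely many integers.

Assume $U\neq\emptyset$ and put $\eps=\eps_k$. Let $a\in U$ maximize $w^{-1}(a)$ if $\eps=1$, and let $a=\min U$ if $\eps=-1$. In both cases,
\begin{equation}\label{eq:extreme}
\text{every }x\in U\setminus\{a\}\text{ satisfies }a\prec x\text{ or }x\lhd_\eps a.
\end{equation}
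Thus $a$ can occur in a chain only as its first entry. Let $V_1$ be the set of vertices beginning with $a$. Let $V_2$ be the set of vertices $X$ such that $(a,X)$ is a chain and $(a,X)\notin R$.

\smallskip\noindent\textbf{Every edge leaving $V_1$ ends in $V_2$.}
Such an edge changes the first entry. It is not a move, because $a\lhd_\eps x$ is impossible by \eqref{eq:extreme}. So it is a packet edge $Z_2\to Z_1$ with $Z=(a,Z_1)\notin R$, and then $Z_1\in V_2$.

\smallskip\noindent\textbf{No edge leaves $V_2$.}
Let $X\to X'$ be an edge with $X\in V_2$. There are three cases.
\begin{itemize}
\item The edge is a move at position $i$. Then $x_1=x_1'$ or $x_1\lhd_\eps x_1'$. If $x_1'=a$ or $x_1'\lhd_\eps a$, we would get $x_1=a$ or $x_1\lhd_\eps a$, contrary to $a\prec x_1$. Hence $a\prec x_1'$, and $(a,X)\to(a,X')$ is a move at position $i+1$. Therefore $(a,X')\notin R$.
\item The edge is a packet edge of $Z$, and $a\prec z_1$. By the MSZ condition for $(a,Z)$, the indicator function of $R$ is monotone along
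\[
Z,\ (a,Z_1),\ \dots,\ (a,Z_{k+1}).
\]
If $Z\in R$, it is weakly decreasing and the edge increases the index. If $Z\notin R$, it is weakly increasing and the edge decreases the index. Either way, $(a,X)\notin R$ gives $(a,X')\notin R$.
\item The edge is a packet edge of $Z$, and $a\not\prec z_1$. Then $X=Z_1$, so the direction of the edge forces $Z=(z_1,X)\in R$. Hence $z_1\ne a$, and $z_1\lhd_\eps a$ by \eqref{eq:extreme}. Since $\eps_{k+1}=-\eps$, the step $(a,X)\to(z_1,X)$ is an exchange at position $1$. This gives $(a,X)\in R$, so this case does not occur.
\end{itemize}

It follows that a cycle either avoids $V_1$ or lies inside $V_1$. The first possibility is excluded by induction, applied to $U\setminus\{a\}$. If $k=1$, then $V_1$ is a single vertex without a loop. If $k\ge2$, then $\{Z:(a,Z)\in R\}$ is consistent on $\{x\in U:a\prec x\}$, and deleting $a$ turns a cycle in $V_1$ into a cycle in the corresponding graph on $(k-1)$-chains. This is also excluded by induction.
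\end{proof}

For $k\ge2$, a cycle of $G_R$ lifts to a walk in $\hG_R$ from some chain $X$ to a translate $X+mn$, using only basic moves and packet edges. Theorem~\ref{thm:lift} determines the sign of $m$.

\begin{corollary}\label{cor:wind}
Let $k\ge1$ and $R\in\C_w(n,k+1)$.
\begin{enumerate}
\item If $\hG_R$ has a walk of positive length from $X$ to $X+mn$, then $\eps_km>0$.
\item If $k\ge2$, then the residue of the first entry is not constant along any cycle of $G_R$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\eps_km\le0$, then $|m|$ shifts at position $1$ close the walk, contradicting Theorem~\ref{thm:lift}. For (b), a basic move or packet edge that changes the first entry also changes its residue. A cycle with constant first residue would therefore lift to a walk with $m=0$.
\end{proof}

\begin{remark}\label{rem:general}
Lemma~\ref{lem:moves}, Theorem~\ref{thm:lift}, and Corollary~\ref{cor:wind} use $w$ only through the two total orders $x<y$ and $w^{-1}(x)<w^{-1}(y)$. Their proofs apply unchanged to any two translation invariant total orders on $\Z$ in which $x$ precedes $x+n$. We need this generality in Section~\ref{sec:corank}.
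\end{remark}

Suppose now that $R\subset R'$ are in $\C_w(n,k+1)$ and $R'\setminus R=\{[Z]\}$. The packets $P(Z+pn)$ for $p\in\Z$ are pairwise disjoint, and $\hG_R$ and $\hG_{R'}$ differ only in the direction of their packet edges. Delete these edges and identify each $P(Z+pn)$ to a single vertex. Call the resulting graph $H_{R,R'}$.

\begin{lemma}\label{lem:contract}
The graph $H_{R,R'}$ is acyclic, and in particular has no loops. If it has a walk of positive length from $v$ to $v+mn$, then $\eps_km>0$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:lift}, a cycle must visit one of the new vertices. Cut it at these visits. Each piece is a walk of positive length from some $Z_i+pn$ to some $Z_j+p'n$ that lies in both $\hG_R$ and $\hG_{R'}$. In one of these two graphs it can be continued inside the packet to $Z_i+p'n$. Hence $\eps_k(p'-p)>0$ by Corollary~\ref{cor:wind}(a). This is impossible, since the numbers $p'-p$ sum to zero around the cycle. The last statement follows because every vertex $v$ has an edge to $v+\eps_kn$.
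\end{proof}

\subsection{Periodic Admissible Orders}

\begin{definition}\label{def:periodic}
A \defn{periodic admissible order} is a translation invariant total order on the $k$-chains in which $X$ precedes $X'$ for every move $X\to X'$, and the packet of every $(k+1)$-chain is in lex or antilex order. Its reversal set is defined as before. Two such orders \defn{differ by a flip} at $Z$ if each $P(Z+pn)$ is consecutive and one order is obtained from the other by reversing all of these packets. The poset $\widehat{\B}_w(n,k)$ is obtained by identifying orders that agree on every packet, and ordering the classes by flips from lex to antilex.
\end{definition}

With this definition $\Rev$ is automatically injective. The content of Theorem~\ref{thm:periodic} is the description of its image and of the covering relations. We use the following special case of Pruss's theorem \cite[Thm.~1]{Pru}: if $\Z$ acts freely on a set, then every invariant partial order on that set extends to an invariant total order.

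\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Let $R$ be the reversal set of a periodic admissible order $\rho$. On the $k$-element subsets of a $(k+2)$-chain, $\rho$ is a classical admissible order, so the MSZ condition holds by \cite[Thm.~4.1]{Zie}. Let $Z\to Z'$ be a basic move with $Z'\in R$. By Lemma~\ref{lem:moves}(b), we have $Z_1\le_\rho Z_1'$. Deleting the last entry changes the sign $\eta$ in Definition~\ref{def:moves}, so either $Z'_{k+1}=Z_{k+1}$ or $Z'_{k+1}\to Z_{k+1}$ is a move. As in \cite[Sec.~4.3]{BCL}, we obtain
\[
Z_1\le_\rho Z_1'<_\rho Z'_{k+1}\le_\rho Z_{k+1},
\]
so $Z\in R$. Thus $R$ is consistent.

Conversely, let $R$ be consistent. By Theorem~\ref{thm:lift}, the transitive closure of $\hG_R$ is a translation invariant partial order. Any invariant total order extending it is a periodic admissible order with reversal set $R$.

A flip from lex to antilex adds one element to the reversal set. If $R\subset R'$ are consistent and differ by one element, use Lemma~\ref{lem:contract} to choose an invariant total order respecting the edges of $H_{R,R'}$. Expanding all the identified packets in lex order, or all of them in antilex order, gives periodic admissible orders with reversal sets $R$ and $R'$ that differ by a flip.
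\end{proof}

\section{Minimal and Maximal Elements}\label{sec:ranked}

The sign in Corollary~\ref{cor:wind}(a) alternates with $k$. We exploit this by comparing a cycle with the walk traced by its tails. Throughout this section, $k\ge2$.

\begin{lemma}\label{lem:tail}
Let $R\in\C_w(n,k+1)$, and let $Q^-\subseteq Q$ be elements of $\C_w(n,k)$ with $|Q\setminus Q^-|\le1$. Then $G_R$ has no cycle all of whose packet edges come from $(k+1)$-inversions $Y$ satisfying
\begin{equation}\label{eq:compatible}
Y_1\in Q\ \text{ if }Y\in R,\qquad\qquad Y_1\notin Q^-\ \text{ if }Y\notin R.
\end{equation}
\end{lemma}

\begin{proof}
Lift such a cycle to a walk from $X$ to $X+mn$ made of basic moves and packet edges. Then $\eps_km>0$. Replace every vertex of the walk by its tail. By Lemma~\ref{lem:moves}(b), a basic move becomes a move or a stationary step. A packet edge between $Y_1$ and $Y_2$ becomes a stationary step. For $i\ge2$, a packet edge between $Y_i$ and $Y_{i+1}$ becomes a step between $(Y_1)_{i-1}$ and $(Y_1)_i$. By \eqref{eq:compatible}, this step is an edge of $\hG_Q$ if $Y\in R$, and an edge of $\hG_{Q^-}$ if $Y\notin R$.

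We obtain a walk from $X_1$ to $X_1+mn$, which lies in $\hG_Q$ if $Q^-=Q$ and descends to $H_{Q^-,Q}$ otherwise. It has positive length because $m\ne0$. Corollary~\ref{cor:wind}(a) or Lemma~\ref{lem:contract} gives $\eps_{k-1}m>0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:C}
For every $Q\in\C_w(n,k)$, the graph $G_{S(Q)}$ is acyclic. Consequently, $\C_w(n,k)$ is ranked by cardinality, with unique minimal element $\emptyset$ and unique maximal element $\Inv_k(w)$.
\end{proposition}

\begin{proof}
For acyclicity, apply Lemma~\ref{lem:tail} with $Q^-=Q$ and $R=S(Q)$. By Theorem~\ref{thm:BCL}(c), removing a $\le_{S(Q)}$-maximal element of $Q$, or adding a minimal element of its complement, gives a consistent set. Hence $\emptyset$ is the only minimal element and $\Inv_k(w)$ is the only maximal element. Every covering relation adds one element.
\end{proof}

For $\B_w(n,k)$, the element to be removed or added must be chosen so that the reversal graph stays acyclic.

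\begin{proposition}\label{prop:B}
Let $R\subseteq\Inv_{k+1}(w)$ with $G_R$ acyclic.
\begin{enumerate}
\item If $R\ne\emptyset$, then $G_{R\setminus\{Z\}}$ is acyclic for some $Z\in R$.
\item If $R\ne\Inv_{k+1}(w)$, then $G_{R\cup\{Z\}}$ is acyclic for some $Z\notin R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix an admissible order $\rho$ with reversal set $R$. The set $R$ is consistent, so the heap poset $\le_{S(R)}$ exists by Proposition~\ref{prop:C}. Taking tails of edges as in the proof of Lemma~\ref{lem:tail}, and using Lemma~\ref{lem:moves}(a), we see that
\begin{equation}\label{eq:tails}
Z\le_{S(R)}Z'\quad\text{implies}\quad Z_1\le_\rho Z_1'.
\end{equation}

For (a), let $X$ be the last element of $\{Y_1:Y\in R\}$ in $\rho$. Among the elements of $R$ with tail $X$, choose $Z$ maximal for $\le_{S(R)}$. By \eqref{eq:tails}, $Z$ is maximal in $R$, so $R'=R\setminus\{Z\}$ is consistent. Let $Q$ be the prefix of $\rho$ ending with $X$, and let $Q^-=Q\setminus\{X\}$. Both are consistent by Theorem~\ref{thm:BCL}(b).

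Since $Z\in R$, its packet begins with $X$ in $\rho$, so it is disjoint from $Q^-$. Hence no edge of $G_{R'}$ enters $Q^-$ from outside. A cycle of $G_{R'}$ must meet $P(Z)$, and therefore avoids $Q^-$. Suppose that it uses a packet edge of $Y$. If $Y\in R'$, then $Y_1\in Q$ by the choice of $X$. If $Y=Z$, then $Y_1=X\notin Q^-$. If $Y\notin R$, then $Y_1$ is the last element of $P(Y)$ in $\rho$, and $P(Y)\not\subseteq Q^-$, so $Y_1\notin Q^-$. Thus \eqref{eq:compatible} holds for $R'$ along the cycle, contradicting Lemma~\ref{lem:tail}.

For (b), let $X$ be the first element of $\{Y_1:Y\notin R\}$ in $\rho$, and choose $Z$ minimal for $\le_{S(R)}$ among the elements outside $R$ with tail $X$. By \eqref{eq:tails}, $R'=R\cup\{Z\}$ is consistent. Define $Q$ and $Q^-$ from $X$ as before. Now $P(Z)\subseteq Q$, so no edge of $G_{R'}$ enters $Q$ from outside, and every cycle of $G_{R'}$ lies in $Q$. Suppose a cycle uses a packet edge of $Y$. If $Y\notin R'$, then $Y_1\notin Q^-$ by the choice of $X$. If $Y=Z$, then $Y_1\in Q$. If $Y\in R$, then $Y_1$ is the first element of $P(Y)$ in $\rho$, so $Y_1\in Q$. This again contradicts Lemma~\ref{lem:tail}.
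\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ranked}]
By Theorem~\ref{thm:BCL}, we may assume $k\ge2$. Suppose $Z\notin R$ and both $G_R$ and $G_{R\cup\{Z\}}$ are acyclic. A walk of positive length from $P(Z)$ to $P(Z)$ avoiding the packet edges of $Z$ would close up in one of these two graphs. So deleting those edges and identifying $P(Z)$ to a vertex leaves an acyclic graph. Expanding a linear extension of it in the two possible ways gives admissible orders that differ by a flip at $Z$. Therefore $\Rev$ identifies $\B_w(n,k)$ with $\{R:G_R\text{ is acyclic}\}$ under single step inclusion.

Part (a) now follows from Propositions~\ref{prop:C} and~\ref{prop:B}. Part (b) follows from (a) and Theorem~\ref{thm:BCL}(b). If $\Rev$ is surjective, the identification above makes it an isomorphism. In any case, it embeds the maximal chains of $\B_w(n,k)$ among those of $\C_w(n,k+1)$. If it misses a consistent set, it also misses the maximal chains through that set. This proves (c).
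\end{proof}

\section{Consistent Sets That Are Not Reversal Sets}\label{sec:counter}

For $k\ge2$, call the pair $(n,k)$ \defn{obstructed} if $G_R$ has a cycle for some $w\in\aS_n$ and $R\in\C_w(n,k+1)$. By Theorem~\ref{thm:BCL}(a), this says that $\Rev$ is not always surjective.

\subsection{Doubling and Block Permutations}

\begin{lemma}\label{lem:double}
If $(n,k)$ is obstructed, then so is $(n+1,k)$.
\end{lemma}

\begin{proof}
Define $\pi:\Z\to\Z$ by $\pi(i+p(n+1))=\min(i,n)+pn$ for $1\le i\le n+1$. In the one-line notation of $w\in\aS_n$, replace each $x$ by the elements of $\pi^{-1}(x)$ in increasing order. Suitably indexed, the result is some $w'\in\aS_{n+1}$, and $x\prec y$ for $w'$ exactly when $\pi(x)\prec\pi(y)$ for $w$. The map $\pi$ sends packets to packets, and it sends each move to a move or an equality. Hence the preimage $R'$ of a consistent set $R$ is consistent. The chains containing no multiple of $n+1$ span a copy of $G_R$ in $G_{R'}$.
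\end{proof}

Partition $\{1,\dots,n\}$ into intervals $E_1<\dots<E_r$, called \defn{blocks}, and choose integers $d_1\ge\dots\ge d_r$ with $\sum_j d_j|E_j|=0$. The corresponding \defn{block permutation} $w\in\aS_n$ is defined by
\[
w^{-1}(x)=\min E_j+\max E_j-x+d_jn\qquad(x\in E_j).
\]
Each translate of a block is a chain. For $x\in E_i+pn$ and $y\in E_j+qn$ with $(i,p)\ne(j,q)$, the definition gives
\begin{equation}\label{eq:block}
x\prec y\quad\text{if and only if}\quad i<j\ \text{ and }\ 0\le q-p<d_i-d_j.
\end{equation}
In particular, a chain meets at most one translate of each block.

\subsection{The Cases $k=3$ and $k=4$}

The blocks $\{1,2\},\{3,4\}$ with $d=(1,-1)$ give $(-2,-3,8,7)\in\aS_4$. As a bijection of $\Z$, this also belongs to $\aS_{4r}$ for every $r$.

\begin{proposition}\label{prop:k3}
Let $r\ge2$, and let $w$ be $(-2,-3,8,7)$ regarded as an element of $\aS_{4r}$. Then $\C_w(4r,4)$ is a Boolean lattice of rank $2r$, and exactly one of its elements is not a reversal set. In particular, $(8,3)$ is obstructed.
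\end{proposition}

\begin{proof}
Put $A_i=(4i+1,4i+2)$ and $B_i=(4i+3,4i+4)$. By \eqref{eq:block}, the only relations under $\prec$ between distinct pairs are $A_i\prec B_i$ and $A_i\prec B_{i+1}$. So there are no $5$-chains, and the $4$-inversions are
\[
Z^{2i}=[A_i,B_i],\qquad Z^{2i+1}=[A_i,B_{i+1}],
\]
with superscripts read modulo $2r$. Two distinct $4$-inversions share at most two residues modulo $4r$, while a basic move changes at most one residue. Thus $\cP_w(4r,4)$ is an antichain, and every subset is consistent.

Each $3$-inversion lies in exactly one packet and is determined by its residues. The basic moves between $3$-inversions are therefore exchanges, namely
\[
[A_i,b]\to[A_i,b']\quad(b\in B_i,\ b'\in B_{i+1}),\qquad [a,B_{i+1}]\to[a',B_{i+1}]\quad(a\in A_i,\ a'\in A_{i+1}).
\]
Each leads from some $P(Z^j)$ to $P(Z^{j+1})$. A cycle must therefore cross every $P(Z^{2i})$ from a vertex $[a,B_i]$ to a vertex $[A_i,b]$, and every $P(Z^{2i+1})$ from a vertex $[A_i,b]$ to a vertex $[a,B_{i+1}]$. By \eqref{eq:packet}, this is possible exactly when $R=\{Z^0,Z^2,\dots,Z^{2r-2}\}$.
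\end{proof}

The exceptional set agrees with some reversal set on any $2r-1$ of the $4$-inversions. Thus no test involving a bounded number of $4$-inversions detects it for all $r$.

\begin{example}
For $r=2$, we have $w=(-2,-3,8,7,2,1,12,11)$ and
\[
\Inv_4(w)=\{[1,2,3,4],\ [1,2,7,8],\ [5,6,7,8],\ [5,6,11,12]\}.
\]
If $R=\{[1,2,3,4],[5,6,7,8]\}$, then $G_R$ contains the cycle
\begin{align*}
[1,3,4]&\to[1,2,4]\to[1,2,8]\to[1,7,8]\to[5,7,8]\\
&\to[5,6,8]\to[5,6,12]\to[5,11,12]\to[9,11,12]=[1,3,4].
\end{align*}
\end{example}

\begin{proposition}\label{prop:k4}
The pair $(9,4)$ is obstructed.
\end{proposition}

\begin{proof}
Take the blocks $\{1,2\},\{3,4\},\{5\},\{6,7\},\{8,9\}$ and $d=(2,2,0,-2,-2)$. By \eqref{eq:block}, there are no $6$-chains, and the residue set of a $5$-chain is the union of $E_1$ or $E_2$, the block $E_3$, and $E_4$ or $E_5$. A move changes at most one residue, so it preserves this set. Hence the set $R$ of all $5$-inversions with residue set $\{3,4,5,6,7\}$ or $\{1,2,5,8,9\}$ is consistent. Writing $\to$ for a basic move and $\Rightarrow$ for two consecutive edges of one packet, $G_R$ contains the closed walk
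\begin{align*}
[3,4,5,7]&\to[3,4,5,9]\Rightarrow[3,5,8,9]\to[1,5,8,9]\Rightarrow[1,2,5,9]\\
&\to[1,2,5,16]\Rightarrow[1,5,15,16]\to[-6,5,15,16]\to[-6,5,6,7]\\
&\Rightarrow[-6,-5,5,7]\to[-6,-5,-4,-2]=[3,4,5,7].
\end{align*}
The last two moves are shifts at position $3$, and the others are exchanges.
\end{proof}

\subsection{The Case $k\ge5$}

Let $n=k+3\ge8$. Take five blocks of sizes $2,1,n-6,1,2$, and let $d=(10,6,0,-6,-10)$. Put $m_g=d_g-d_{g+1}$, so that $(m_1,\dots,m_4)=(4,6,6,4)$, and let $N_g=\sum_{j>g}|E_j|$. We encode a set $\bigcup_j(E_j+p_jn)$, up to translation, by the vector $a\in\Z^4$ with
\[
a_g=\begin{cases}p_{g+1}-p_g&\text{if $N_g$ is even},\\ m_g-1-(p_{g+1}-p_g)&\text{if $N_g$ is odd}.\end{cases}
\]
By \eqref{eq:block}, this set is a chain exactly when $a$ lies in the box
\[
D=[0,3]\times[0,5]\times[0,5]\times[0,3].
\]

Every chain arises from such a set, with $a$ not necessarily in $D$, by deleting some residues. We call these its \defn{holes}, and we call the multiset of their block indices its \defn{type}. A $(k+1)$-chain has two holes, and a $k$-chain has three.

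If an entire block $E_j$ is deleted, then $p_j$ is arbitrary. Changing $p_1$ affects only $a_1$, and changing $p_5$ affects only $a_4$. Changing $p_2$ adds the same number to $a_1$ and $a_2$, and changing $p_4$ adds the same number to $a_3$ and $a_4$. When $n=8$, changing $p_3$ adds opposite numbers to $a_2$ and $a_3$.

Every basic shift translates the entries in the blocks $E_j$ with $j>g$, for some $g$. If these blocks contain $h$ holes, then it translates $N_g-h$ entries by $(-1)^{N_g-h-1}n$. Therefore
\begin{equation}\label{eq:rule}
\text{the shift raises $a_g$ by $1$ if $h$ is odd, and lowers $a_g$ by $1$ if $h$ is even.}
\end{equation}

Write $\langle\,\cdot\,\rangle\in\{0,1\}$ for the truth value of a statement. Define functions on $\Z^4$ by
\begin{align*}
\sigma_1&=\langle a_4\ge3\ \vee\ (a_3\ge1\wedge(a_2\ge1\vee a_4\ge1))\rangle,\\
\sigma_2&=\langle a_4\ge3\ \vee\ (a_3\ge1\wedge a_1-a_2\le2)\rangle,\\
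\sigma_3&=\langle a_4\ge3\ \vee\ (a_1\le2\wedge a_2\le a_3)\rangle,\\
\sigma_4&=\langle a_1\le2\ \wedge\ (a_2\le0\vee a_4-a_3\ge3)\rangle,\\
\sigma_5&=\langle a_1\le2\ \wedge\ (a_2\le0\vee(a_1\le0\wedge a_3\le0))\rangle.
\end{align*}
Set $s_{i5}=\sigma_i$ for $1\le i\le5$, set $s_{1j}=1-\sigma_j$ for $1\le j\le4$, and set
\begin{gather*}
s_{23}=\langle a_3\le2\wedge a_4\le2\rangle,\qquad s_{34}=\langle a_1\le2\wedge a_2\le2\rangle,\qquad s_{24}=\langle a_1-a_2\le2\wedge a_4-a_3\le2\rangle,\\
s_{33}=\langle(\max(a_1,a_4)\le2\wedge a_2+a_3\le4)\ \vee\ (\min(a_1,a_4)\le2\wedge a_2+a_3\le2)\rangle.
\end{gather*}
The types $22$ and $44$ do not occur. Let $R$ consist of the $(k+1)$-inversions whose type $ij$ and vector $a$ satisfy $s_{ij}(a)=0$. This is well defined, because the formulas show that $s_{ij}$ is unaffected by the choice of $p_l$ for any block $E_l$ that is entirely deleted.

\begin{lemma}\label{lem:ideal}
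The set $R$ is a lower order ideal of $\cP_w(n,k+1)$.
\end{lemma}

\begin{proof}
We must show that $s$ weakly increases along basic moves. By inspection, each $s_{ij}$ is weakly increasing in $a_g$ for $i\le g<j$, and weakly decreasing in the other coordinates. By \eqref{eq:rule}, this settles the shifts.

Consider a basic exchange of $x$ for $x'$. These two integers are incomparable under $\prec$. By \eqref{eq:block} and transitivity, the $k$ common entries avoid the block of $x$, the block of $x'$, and all blocks in between. These blocks therefore have total size at most $3$.

Suppose $x$ and $x'$ lie in translates of the same block. Replacing $x'$ by the element of its block translate that is congruent to $x$ changes neither the type nor the vector. Lemma~\ref{lem:moves}(a) then reduces this case to shifts.

Otherwise the two blocks are $E_g$ and $E_{g+1}$ for some $g$. One is a singleton and the other, say $E_j$, has size $2$. The two chains have types $jj$ and $g(g+1)$. Together they determine a vector $a$ for which only the coordinate $a_g$ is outside its range in $D$. Exactly $N_{g+1}$ entries follow the exchanged one. So the move replaces the entry in block $g$ by the entry in block $g+1$ precisely when either $N_{g+1}$ is even and $p_{g+1}-p_g\ge m_g$, or $N_{g+1}$ is odd and $p_{g+1}-p_g<0$. Since $N_g=N_{g+1}+|E_{g+1}|$, the required inequalities are
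\[
s_{jj}\le s_{g,g+1}\ \text{ if }a_g\ge m_g,\qquad\qquad s_{g,g+1}\le s_{jj}\ \text{ if }a_g<0.
\]
We check them in turn.
\begin{itemize}
\item Let $g=1$. If $a_1\ge4$, then $a_1-a_2\le2$ forces $a_2\ge1$, so $\sigma_2\le\sigma_1$. If $a_1<0$, then $\sigma_2=\langle a_4\ge3\vee a_3\ge1\rangle\ge\sigma_1$.
\item Let $g=4$. If $a_4\ge4$, then $a_3\le0$ forces $a_4-a_3\ge3$, so $\sigma_5\le\sigma_4$. If $a_4<0$, then $\sigma_4=\langle a_1\le2\wedge a_2\le0\rangle\le\sigma_5$.
\item Let $g\in\{2,3\}$, which requires $n=8$. If $a_g\ge6$, then $s_{33}=0$. If $a_g<0$ and $s_{g,g+1}=1$, then $\min(a_1,a_4)\le2$ and $a_2+a_3\le2$, so $s_{33}=1$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:MSZ}
The set $R$ satisfies the MSZ condition.
\end{lemma}

\begin{proof}
A $(k+2)$-chain has one hole, say in block $i$. Along its packet, $s$ takes the values $s_{i1},\dots,s_{i5}$ in order, with repetitions, where $s_{ji}=s_{ij}$ and $s_{22},s_{44}$ are omitted. We must show that this row is monotone. For $i\in\{1,3,5\}$, the chain meets every block, so $a\in D$.

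\smallskip\noindent\textbf{Rows 1 and 5.}
These are $(1-\sigma_1,\dots,1-\sigma_4,\sigma_1)$ and $\sigma=(\sigma_1,\dots,\sigma_5)$, so it suffices to show that $\sigma$ is monotone. If $a_4=3$, then $\sigma=(1,1,1,\sigma_4,\sigma_5)$ with $\sigma_5\le\sigma_4$. If $a_4\le2$ and $a_1=3$, then $\sigma=(\sigma_1,\sigma_2,0,0,0)$ with $\sigma_2\le\sigma_1$. If $a_1,a_4\le2$, then $\sigma$ is given by the following table, where $*$ denotes an unspecified value.
\[
\begin{array}{c|cc}
&a_3=0&a_3\ge1\\\hline
a_2=0&(0,0,1,1,1)&(*,1,1,1,1)\\
a_2\ge1&(0,0,0,0,*)&(1,1,*,0,0)
\end{array}
\]

Each remaining row begins with $1-\sigma_i$ and ends with $\sigma_i$. So we need its inner entries to increase weakly when $\sigma_i=1$, and to decrease weakly when $\sigma_i=0$.

\smallskip\noindent\textbf{Row 3.}
The inner entries are $(s_{23},s_{33},s_{34})$. If $a_4=3$, then $\sigma_3=1$, $s_{23}=0$, and $s_{33}\le s_{34}$. If $a_4\le2$ and $a_1=3$, then $\sigma_3=0$, $s_{34}=0$, and $s_{33}\le s_{23}$. If $a_1,a_4\le2$, the inner entries are
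\[
\langle a_3\le2\rangle,\quad\langle a_2+a_3\le4\rangle,\quad\langle a_2\le2\rangle.
\]
They are constant unless $a_2\le2<a_3$ or $a_3\le2<a_2$. In the first case they are $(0,*,1)$ and $\sigma_3=1$. In the second they are $(1,*,0)$ and $\sigma_3=0$.

\smallskip\noindent\textbf{Row 2.}
The chain meets blocks $3$ and $4$, so $a_3\ge0$. The inner entries are $(s_{23},s_{24})$. If $a_4\ge3$, then $s_{23}=0$ and $\sigma_2=1$. If $a_4\le2$, the entries are $\langle a_3\le2\rangle$ and $\langle a_1-a_2\le2\rangle$. The pattern $(0,1)$ then forces $\sigma_2=1$, and $(1,0)$ forces $\sigma_2=0$.

\smallskip\noindent\textbf{Row 4.}
The chain meets blocks $2$ and $3$, so $a_2\ge0$. The inner entries are $(s_{24},s_{34})$. If $a_1\ge3$, then $s_{34}=0$ and $\sigma_4=0$. If $a_1\le2$, the entries are $\langle a_4-a_3\le2\rangle$ and $\langle a_2\le2\rangle$. The pattern $(0,1)$ then forces $\sigma_4=1$, and $(1,0)$ forces $\sigma_4=0$.
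\end{proof}

\begin{proposition}\label{prop:k5}
The pair $(k+3,k)$ is obstructed for every $k\ge5$.
\end{proposition}

\begin{proof}
The set $R$ is consistent by Lemmas~\ref{lem:ideal} and~\ref{lem:MSZ}. We describe a vertex of $G_R$ by a type and a vector in $D$, taking the holes in each block to be its smallest residues. There are two ways to travel in $G_R$. We may keep the type and change $a$ according to \eqref{eq:rule}, where $a_1$ is free if block $1$ is deleted and $a_4$ is free if block $5$ is deleted. Alternatively, we may keep $a$ and two holes, of type $ij$, and use packet edges to move the third hole. It moves to the right if $s_{ij}(a)=0$ and to the left if $s_{ij}(a)=1$.

Start with type $335$ and $a=(0,5,0,0)$. In each step below, first change $a$ to the listed vector, one unit at a time inside $D$. Then use the listed value of $s$ to pass to the type of the next step.
\[
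\begin{array}{r|c|c|c}
\text{step}&\text{type}&a&\text{value}\\\hline
1&335&(0,5,0,2)&s_{35}=0\\
2&355&(0,5,0,2)&s_{55}=1\\
3&255&(1,1,0,3)&s_{55}=0\\
4&355&(1,1,0,3)&s_{35}=1\\
5&335&(1,1,0,3)&s_{33}=1\\
6&334&(3,1,1,1)&s_{33}=1
\end{array}
\qquad\quad
\begin{array}{r|c|c|c}
\text{step}&\text{type}&a&\text{value}\\\hline
7&133&(3,0,1,1)&s_{13}=1\\
8&113&(3,0,1,1)&s_{11}=0\\
9&114&(2,0,5,0)&s_{11}=1\\
10&113&(2,0,5,0)&s_{13}=0\\
11&133&(0,0,5,0)&s_{33}=0\\
12&333&(0,5,0,0)&s_{33}=0
\end{array}
\]
Step 12 returns to the starting vertex. When $n=8$, the type $333$ does not exist. In that case $(0,0,5,0)$ and $(0,5,0,0)$ describe the same vertex of type $133$, and we pass from step 11 directly to type $335$. In both cases we obtain a closed walk of positive length.
\end{proof}

\section{The Case $k\ge n-2$}\label{sec:corank}

We now show that $(k+2,k)$ is not obstructed. We first embed $G_R$ in a graph that has no basic exchanges, and then study that graph in coordinates.

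\subsection{Completing a Consistent Set}

Number the residues modulo $n$ by $1,\dots,n$, and call the number $\lambda(x)$ of the residue of $x$ its \defn{level}. Order $\Z$ once by increasing level and once by decreasing level, using the usual order within each level. By Remark~\ref{rem:general}, our definitions and Corollary~\ref{cor:wind} apply to this pair of orders. We call this setting the \defn{complete model} and mark its objects with a star. A $*$-chain is any tuple with strictly increasing levels, and the only basic $*$-moves are shifts.

\begin{lemma}\label{lem:complete}
Let $k\ge2$ and $R\in\C_w(n,k+1)$. For a suitable numbering of the residues, there is a $*$-consistent set $R^*$ such that $G_R$ is a subgraph of $G^*_{R^*}$.
\end{lemma}

\begin{proof}
Choose real affine functions $f_x$, for $x\in\Z$, with $f_{x+n}=f_x+n$, such that $f_x(-1)$ and $f_x(1)$ differ by less than $1/2$ from $x$ and $w^{-1}(x)$, respectively. For a generic choice, distinct residues have distinct slopes. Number the residues by decreasing slope. For $\lambda(x)<\lambda(y)$, let $t(x,y)$ be the point where $f_x=f_y$. Generically, pairs with different residue sets have different values of $|t|$. We have the following properties.
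\begin{enumerate}[label=(\roman*)]
\item We have $x\prec y$ if $|t(x,y)|<1$, $x\lhd y$ if $t(x,y)>1$, and $y\lhd x$ if $t(x,y)<-1$. In particular, every chain is a $*$-chain.
\item We have $t(x,y+n)>t(x,y)=t(x+n,y+n)$.
\item If $\lambda(x)<\lambda(y)<\lambda(z)$, then $t(x,z)$ lies between $t(x,y)$ and $t(y,z)$.
\end{enumerate}
For a $*$-chain $Z$ of size $k+1$, define $\theta(Z)\in\mathbb{R}^k$ by $\theta(Z)_i=(-1)^{k-i}t(z_i,z_{i+1})$. Then $Z$ is a chain exactly when $\theta(Z)\in(-1,1)^k$. Let $R^*$ agree with $R$ on chains. If $Z$ is not a chain, put $Z\in R^*$ when the entry of $\theta(Z)$ of largest absolute value is negative, that is, when $\max\theta(Z)+\min\theta(Z)<0$. This definition has the following consequence.
\begin{equation}\label{eq:theta}
\text{If $\theta(Z)\le\theta(Z')$ entrywise, $Z'\in R^*$, and $Z,Z'$ are not both chains, then $Z\in R^*$.}
\end{equation}
By (ii), a basic $*$-move raises one entry of $\theta$ and fixes the others. So $R^*$ is a lower order ideal, by \eqref{eq:theta} and the consistency of $R$.

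For the MSZ condition, let $Y$ be a $*$-chain of size $k+2$. We may assume it is not a chain. By (iii), the pair in $Y$ with the largest $|t|$ is a consecutive pair $(y_i,y_{i+1})$. Let $\eta$ be the sign of $(-1)^{k-i}t(y_i,y_{i+1})$, and suppose $\eta=1$. Then $Y_j\in R^*$ for $j<i$, and $Y_j\notin R^*$ for $j>i+1$. It remains to show that $Y_{i+1}\in R^*$ implies $Y_i\in R^*$. If both are chains, then $Y_i\to Y_{i+1}$ is an exchange by (i), and we are done. Otherwise we apply \eqref{eq:theta}, since $\theta(Y_i)\le\theta(Y_{i+1})$. Indeed, by (iii) and the choice of $i$, the differences
\[
t(y_{i-1},y_{i+1})-t(y_{i-1},y_i)\qquad\text{and}\qquad t(y_i,y_{i+2})-t(y_{i+1},y_{i+2})
\]
have the sign of $t(y_i,y_{i+1})$ whenever they are defined. For $\eta=-1$, the same argument applies with the move and the inequality reversed, and with $R^*$ replaced by its complement.

Packet edges and shifts of $G_R$ are clearly edges of $G^*_{R^*}$. Let $X\to X'$ be a basic exchange at position $i$, and let $Z$ be the $*$-chain formed by the entries of $X$ and $X'$. Its only pair with $|t|>1$ is $\{z_i,z_{i+1}\}=\{x_i,x_i'\}$. If $z_i=x_i$, then $\theta(Z)_i>1$ by (i), so $Z\notin R^*$ and $X=Z_{i+1}\to Z_i=X'$ is a packet edge. If $z_i=x_i'$, then $\theta(Z)_i<-1$, so $Z\in R^*$ and $X=Z_i\to Z_{i+1}=X'$ is a packet edge.
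\end{proof}

\subsection{Acyclicity with Two Holes}

Let $n=k+2\ge5$, and let $R^*$ be a $*$-consistent set of $*$-chains of size $k+1$. Fix an integer $b_i$ of each level $i$. We encode the $*$-chain $(b_1+p_1n,\dots,b_n+p_nn)$, up to translation, by the vector $c\in\Z^{n-1}$ with
\[
c_g=(-1)^{n-g-1}(p_{g+1}-p_g).
\]
Changing $p_i$ adds to $c$ a multiple of $u_i=e_{i-1}+e_i$, where the $e_g$ are the unit vectors and $e_0=e_n=0$. Put $\chi_i(c)=0$ if deleting level $i$ gives an element of $R^*$, and $\chi_i(c)=1$ otherwise. The consistency of $R^*$ is equivalent to the following conditions.
\begin{itemize}
\item Each $\chi_i$ is invariant under adding $u_i$, weakly decreasing in $c_g$ for $g<i$, and weakly increasing in $c_g$ for $g\ge i$.
\item For each $c$, the sequence $(\chi_1(c),\dots,\chi_n(c))$ is monotone.
\end{itemize}
Write $(i,j;c)$ for the vertex of $G^*_{R^*}$ with holes at the levels $i<j$. It determines $c$ modulo $u_i$ and $u_j$. The edges are as follows.
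\begin{itemize}
\item A shift lowers one $c_g$ with $i\le g<j$, or raises one other $c_g$. Steps that do not change the vertex are omitted.
\item A packet edge keeps $c$ and one hole $l$. It moves the other hole to the next level different from $l$, to the right if $\chi_l(c)=0$ and to the left if $\chi_l(c)=1$.
\end{itemize}
This description is preserved by the \defn{reflection} that reverses the levels, replaces $c_g$ by $c_{n-g}$, and replaces $\chi_i$ by $1-\chi_{n+1-i}$.

Fix $\gamma\in\Z$. For $i\in\{1,2\}$, let $c^{(i)}=c+(\gamma-c_1)u_i$. Define $T_\gamma$ to consist of the vertices
\begin{itemize}
\item $(i,j;c)$ with $i\ge3$ and $c_1>\gamma$,
\item $(i,j;c)$ with $i\le2<j$ and $\chi_j(c^{(i)})=1$, and
\item $(1,2;c)$ having a representative $c'$ with $c_1'=\gamma$ and $\chi_2(c')=\chi_3(c')=1$.
\end{itemize}

\begin{lemma}\label{lem:T}
No edge of $G^*_{R^*}$ leaves $T_\gamma$.
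\end{lemma}

\begin{proof}
Consider first a shift at $(i,j;c)$. If $i\ge3$, it weakly raises $c_1$. If $i\le2<j$, we may take it to change some $c_g$ with $g\ge2$, and then it weakly raises $\chi_j(c^{(i)})$. If $(i,j)=(1,2)$, it raises some $c_g$ with $g\ge3$, which weakly raises $\chi_2(c')$ and $\chi_3(c')$.

Next consider the packet with vector $c$ and fixed hole $j\ge3$. As the other hole runs from left to right, the indicator function of $T_\gamma$ takes the values $\chi_j(c^{(1)})$, $\chi_j(c^{(2)})$, and then $\langle c_1>\gamma\rangle$ repeatedly. Since $\chi_j$ is weakly decreasing in $c_1$ and $c_2$, we have
\begin{align*}
\chi_j(c)\le\chi_j(c^{(1)})\le\chi_j(c^{(2)})\le1&\qquad\text{if }c_1>\gamma,\\
\chi_j(c)\ge\chi_j(c^{(1)})\ge\chi_j(c^{(2)})\ge0&\qquad\text{if }c_1\le\gamma.
\end{align*}
Thus the indicator function weakly increases to the right if $\chi_j(c)=0$, and to the left if $\chi_j(c)=1$. This is the direction of the edges.

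Finally, consider a packet with fixed hole $i\le2$, and choose its vector $c$ with $c_1=\gamma$. For $j\ge3$, the vertex $(i,j;c)$ lies in $T_\gamma$ exactly when $\chi_j(c)=1$. Since $(\chi_i(c),\dots,\chi_n(c))$ is monotone, no edge between two such vertices leaves $T_\gamma$. One edge of the packet remains.

If $\chi_i(c)=1$, that edge is $(i,3;c)\to(1,2;c)$. If its source is in $T_\gamma$, then $\chi_3(c)=1$, hence $\chi_2(c)=1$, and its target is in $T_\gamma$.

If $\chi_i(c)=0$, that edge is $(1,2;c)\to(i,3;c)$. Suppose its source is in $T_\gamma$, as witnessed by $c'$. The vectors $c$ and $c'$ can differ only in the second coordinate. If $c_2\le c_2'$, then $\chi_3(c)\ge\chi_3(c')=1$. Otherwise $\chi_2(c)\ge\chi_2(c')=1$, so $i=1$, and monotonicity gives $\chi_3(c)=1$. In both cases the target is in $T_\gamma$.
\end{proof}

\begin{proposition}\label{prop:corank}
For $k\ge3$, the pair $(k+2,k)$ is not obstructed.
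\end{proposition}

\begin{proof}
By Lemma~\ref{lem:complete}, it suffices to rule out a cycle $C$ in $G^*_{R^*}$. Let $W_\gamma$ be the set of vertices $(i,j;c)$ with $i\ge3$ and $c_1=\gamma$. It is disjoint from $T_\gamma$. An edge leaving $W_\gamma$ either raises $c_1$, or ends at some $(2,j;c)$ with $c_1=\gamma$ and $\chi_j(c)=1$. So it ends in $T_\gamma$. By Lemma~\ref{lem:T}, a cycle meeting $W_\gamma$ lies inside $W_\gamma$. All of its vertices would then begin at level $1$, contradicting Corollary~\ref{cor:wind}(b).

Hence every vertex $(i,j;c)$ of $C$ has $i\le2$. By reflection, it also has $j\ge n-1\ge4$. By Corollary~\ref{cor:wind}(b), $i$ is not constant on $C$. Let $\gamma$ be the largest value of $c_1$ among the packet edges $(2,j;c)\to(1,j;c)$ of $C$. The target of such an edge with $c_1=\gamma$ is in $T_\gamma$, so all of $C$ lies in $T_\gamma$. Each edge $(1,j;c)\to(2,j;c)$ of $C$ then has $\chi_j(c)=0$ and $\chi_j(c^{(1)})=1$, which forces $c_1>\gamma$.

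Since $j\ge4$, the formulas
\[
\phi(1,j;c)=c_2,\qquad\qquad\phi(2,j;c)=c_2-c_1+\gamma+\tfrac12
\]
define a function on the vertices of $C$. It weakly decreases along shifts and is constant along packet edges that change $j$. By the previous paragraph, it strictly decreases along every edge of $C$ that changes $i$. This is impossible on a cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
The case $k\le2$ is part of Theorem~\ref{thm:BCL}. If $k\ge3$ and $n\le k+2$, then $(n,k)$ is not obstructed, by Proposition~\ref{prop:corank} and Lemma~\ref{lem:double}. So $\Rev$ is surjective, and (a) follows from Theorem~\ref{thm:ranked}.

By Propositions~\ref{prop:k3}, \ref{prop:k4}, and~\ref{prop:k5}, together with Lemma~\ref{lem:double}, the pair $(n,k)$ is obstructed when $k=3$ and $n\ge8$, when $k=4$ and $n\ge9$, and when $k\ge5$ and $n\ge k+3$. These are exactly the pairs in (b). The last assertion follows from Theorem~\ref{thm:ranked}(b) and (c).
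\end{proof}

\section{Conclusion and Open Problems}\label{sec:open}

The affine higher Bruhat orders are always ranked with unique extremal elements, but consistency characterizes the reversal sets of periodic admissible orders rather than those of admissible orders. Our classification of the pairs $(n,k)$ for which the two notions always agree is incomplete in four cases.

\begin{problem}
Which of the pairs $(6,3)$, $(7,3)$, $(7,4)$, and $(8,4)$ are obstructed?
\end{problem}

The proof of Theorem~\ref{thm:ranked} shows that the Hasse diagram of $\B_w(n,k)$ is an induced subgraph of the Hasse diagram of $\C_w(n,k+1)$. We do not know whether the same holds for the order relations.

\begin{problem}
Is $\B_w(n,k)$ always an induced subposet of $\C_w(n,k+1)$? For which individual $w\in\aS_n$ are the two posets isomorphic?
\end{problem}

\begin{thebibliography}{9}

\bibitem{BCL}
S.~C. Billey, H.~Chau, and K.~Liu, \emph{Affine higher Bruhat orders}, arXiv:2610.31795 (2026).

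\bibitem{BCL0}
S.~C. Billey, H.~Chau, and K.~Liu, \emph{Commutation classes of reduced words and higher Bruhat orders for affine permutations}, FPSAC 2026 extended abstract, arXiv:2604.24573.

\bibitem{Chau}
H.~Chau, \emph{On enumerating and generalizing higher Bruhat orders with connections to machine learning}, Ph.D. thesis, University of Washington, 2025.

\bibitem{DKK}
V.~I. Danilov, A.~V. Karzanov, and G.~A. Koshevoy, \emph{Cubillages of cyclic zonotopes}, Russian Math. Surveys \textbf{74} (2019), 1013--1074.

\bibitem{Hot}
D.~Hothem, \emph{Extending higher Bruhat orders to non-longest words in $S_n$}, arXiv:2105.15181 (2021).

\bibitem{MS}
Yu.~I. Manin and V.~V. Schechtman, \emph{Arrangements of hyperplanes, higher braid groups and higher Bruhat orders}, Adv. Stud. Pure Math. \textbf{17} (1989), 289--308.

\bibitem{Pru}
A.~R. Pruss, \emph{Linear extensions of orders invariant under abelian group actions}, Colloq. Math. \textbf{137} (2014); arXiv:1309.7295.

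\bibitem{Zhu}
J.~Zhu, \emph{The conflated expression graph for an arbitrary permutation}, arXiv:2606.00961 (2026).

\bibitem{Zie}
G.~M. Ziegler, \emph{Higher Bruhat orders and cyclic hyperplane arrangements}, Topology \textbf{32} (1993), 259--279.

\end{thebibliography}

\end{document}
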